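# Tracy–Widom limit for Kendall's tau at every aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest eigenvalues of the Kendall rank correlation matrix formed from $n$ samples of $p$ independent continuous variables. Bao proved a Tracy–Widom law when $p/n$ tends to a positive constant. We prove it whenever $n\wedge p\to\infty$, with no relation between $n$ and $p$. The Kolmogorov distance to the Wishart edge is $O((n\wedge p)^{-1/3+\varepsilon})$, uniformly in $n$ and $p$, and the exponent $1/3$ is sharp. A new centering term is needed: the known normalization is valid exactly when $p=o(n^{5/3})$.

## 1. Introduction

Let $\mathbf w=(w_1,\dots,w_p)'$ have independent components with continuous distribution functions $F_1,\dots,F_p$. Let $(w_{ki})$ be the $p\times n$ array of $n$ independent copies of $\mathbf w$. We assume nothing else, and write
$$N=n\wedge p,\qquad M=n\vee p .$$

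### 1.1 Kendall rank correlation matrix

The $p\times p$ matrix $K$ collects Kendall's tau for all pairs of components:
$$K_{kl}=\frac1{n(n-1)}\sum_{i,j=1}^n\operatorname{sign}(w_{ki}-w_{kj})\operatorname{sign}(w_{li}-w_{lj}).$$
Its law does not depend on the $F_k$. Its largest eigenvalue therefore gives a distribution-free test of independence.

### 1.2 Motivation

For $p/n\to c\in(0,\infty)$, Bandeira, Lodhia and Rigollet [1] found the limiting spectral distribution of $K$. Bao [2] then proved the Tracy–Widom law, with an unspecified power rate of comparison to the Wishart matrix. Linear spectral statistics were treated in [13]. Recent edge universality theorems for nonlinear data [6, 14] also take the dimensions proportional.

Outside this regime, the results on $K$ known to us concern the global spectrum: see [7, 17] for $p/n\to0$ and [5] for $p\asymp n^2$. The regime $p/n\to\infty$ is proposed for further study in [7]. For Gaussian Wishart matrices, by contrast, the Tracy–Widom law needs only $N\to\infty$ [8, 15]. We show that the same is true of $K$.

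### 1.3 Main results

Set
$$\widehat K=\frac{3(n-1)}2\Big(K-\frac13I\Big)-\frac pnI,\qquad d=(\sqrt n+\sqrt p)^2,\qquad \sigma=(\sqrt n+\sqrt p)\big(n^{-1/2}+p^{-1/2}\big)^{1/3}.$$
Note that $\sigma\asymp\sqrt{NM}\,N^{-2/3}$. For a symmetric matrix $S$ with eigenvalues $\lambda_1(S)\ge\lambda_2(S)\ge\cdots$, put $\xi_i(S)=(\lambda_i(S)-d)/\sigma$. Let $Q=\mathcal X\mathcal X'$, where $\mathcal X$ is $p\times n$ with i.i.d. standard normal entries.

**Theorem 1.1 (Edge universality at every aspect ratio).** Fix $k\ge1$ and $\varepsilon>0$. There is a constant $C_{k,\varepsilon}$ such that, for all $n,p\ge k\vee 2$,
$$\Delta_k(n,p):=\sup_{s\in\mathbb R^k}\Big|\mathbb P\big(\xi_i(\widehat K)\le s_i,\ i\le k\big)-\mathbb P\big(\xi_i(Q)\le s_i,\ i\le k\big)\Big|\le C_{k,\varepsilon}N^{-1/3+\varepsilon}.$$
The exponent is sharp: $\liminf_{n\to\infty}\Delta_1(n,p)\ge p^{-1/3-\varepsilon}$ for all large $p$.

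**Corollary 1.2 (Tracy–Widom law).** If $n\wedge p\to\infty$, then $\xi_1(\widehat K)\Rightarrow\mathrm{TW}_1$. Moreover, $(\xi_i(\widehat K))_{i\le k}$ converges in law to the $k$ largest points of the GOE edge process. If $p/n\to c\in(0,\infty)$, then for fixed $s_0$,
$$\sup_{s\ge s_0}\big|\mathbb P(\xi_1(\widehat K)\le s)-\mathbb P(\mathrm{TW}_1\le s)\big|=O(n^{-1/3+\varepsilon}).$$

The main step is a pathwise statement. Let $X=(x_{ki})$ with $x_{ki}=\sqrt3(2F_k(w_{ki})-1)$. These entries are i.i.d. uniform on $[-\sqrt3,\sqrt3]$. The relation $\prec$ is defined in Section 1.5.

**Theorem 1.3 (Coupling).** Suppose $M\le N^C$ for a constant $C$. For each fixed $i$,
$$|\xi_i(\widehat K)-\xi_i(XX')|\prec N^{-1/3}.$$

**Remark 1.4.** Sharpness refers to the normalization above and to bounds uniform in $(n,p)$. A finer centering might give a faster rate. For non-proportional dimensions, we do not give a rate for the purely Gaussian limit $\xi_1(Q)\Rightarrow\mathrm{TW}_1$.

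### 1.4 Proof strategy

As in [1, 2], we start from the Hoeffding decomposition [11]. Bao proves a local law for $K$ and then replaces the nonlinear part by Gaussian noise. We instead treat the nonlinear part as a perturbation of the Gram matrix of $X$, whose local law is known [3].

Norm bounds on this perturbation are too weak at the edge. However, it consists of degenerate sums, and exact integration by parts shows that it is much smaller between edge eigenvectors. The accompanying count of indices that occur only once is modelled on fluctuation averaging arguments such as [9]. When $p>n$, a Schur complement first reduces the problem to dimension $n$ and produces the term $p/n$ in $\widehat K$.

We then compare $X$ with $\mathcal X$ by the Green function method of Erdős, Yau and Yin [10]. A qualitative comparison for $\log p\asymp\log n$ is in [4]. To get the rate, we follow Schnelli and Xu [16] in working at scale $N^{-1+\varepsilon}$ and first comparing the expected density. Finally, a central limit argument reduces all $M>N^{30}$ to $M=N^{30}$.

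### 1.5 Notation and organization

We write $a\prec b$, or $a=O_\prec(b)$, if $\mathbb P(|a|>N^\varepsilon b)\le N^{-L}$ for all $\varepsilon,L>0$ and large $N$, uniformly in all indices. For matrices this refers to the operator norm $\|\cdot\|$. An event has *high probability* if its complement has probability $O(N^{-L})$ for every $L$. Our quantities have polynomially bounded moments, so such bounds pass to expectations.

We write $S_k$ for the $k$-th row of $S$, $S^\circ$ for $S$ with its diagonal set to zero, and $\|S\|_F$ for the Frobenius norm. Put $\iota_n=n^{-1/2}(1,\dots,1)'\in\mathbb R^n$ and $\Pi=I-\iota_n\iota_n'$.

Section 2 gives an application. Sections 3–5 contain the estimates, Section 6 proves Theorem 1.3, and Section 7 proves Theorem 1.1. From Section 3.2 through Section 7.2 we assume $M\le N^C$.

## 2. Application to the independence test

By Corollary 1.2, rejecting independence when $\xi_1(\widehat K)$ exceeds a $\mathrm{TW}_1$ quantile has the correct asymptotic level whenever $N\to\infty$. The statistic of [2] is, in our notation,
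$$\mathcal T=\frac{3n}{2\sigma}\Big(\lambda_1(K)-\frac13-\frac{2d}{3n}\Big)=\frac n{n-1}\,\xi_1(\widehat K)+\frac{p+d}{(n-1)\sigma}.$$
The last term tends to zero if $p/n$ is bounded. It is asymptotic to $2\sqrt p\,n^{-5/6}$ if $p/n\to\infty$. This gives the following.

**Corollary 2.1.** Let $N\to\infty$ and $pn^{-5/3}\to\gamma\in[0,\infty]$. If $\gamma<\infty$, then $\mathcal T\Rightarrow\mathrm{TW}_1+2\sqrt\gamma$. If $\gamma=\infty$, then $\mathcal T\to\infty$ in probability.

## 3. Hoeffding decomposition and large deviation

### 3.1 Hoeffding decomposition

On $[-\sqrt3,\sqrt3]^2$ with the uniform measure, let
$$h(x,y)=\operatorname{sign}(x-y)-(x-y)/\sqrt3 .$$
This function is antisymmetric, has mean zero in each variable, and satisfies $\mathbb Eh^2=1/3$. Direct integration gives
$$\mathbb E[xy\,h(x,y)]=0,\qquad x\,h(x,y)=f_0(x,y)+g(y),\qquad g(y)=\frac{1-y^2}{2\sqrt3},\tag{3.1}$$
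where $f_0$ has mean zero in each variable and $\mathbb Eg(y)=\mathbb E[yg(y)]=0$.

For $i<j$, put $H_{k,(ij)}=\sqrt{3/n}\,h(x_{ki},x_{kj})$ and $T_{(ij),a}=(\delta_{ia}-\delta_{ja})/\sqrt n$. Then $T'T=\Pi$, $T\Pi=T$, and $TT'$ is a projection. Define
$$Z=HT,\qquad Y=X\Pi+Z,\qquad B=H(I-TT').$$
Thus $Z_{ki}=\frac{\sqrt3}n\sum_jh(x_{ki},x_{kj})$ and $Y_{ki}=\frac{\sqrt3}n\sum_j\operatorname{sign}(x_{ki}-x_{kj})$. Expanding the definition of $K$ gives
$$\tfrac{3(n-1)}2K=X\Pi X'+XZ'+ZX'+HH'=YY'+BB'.\tag{3.2}$$

The rows $(X_k,H_k)$ are i.i.d., with $\mathbb EH_k'H_k=I/n$ and $\mathbb EX_k'H_k=0$. Hence
$$\mathbb EZ_k'Z_k=\frac\Pi n,\qquad\mathbb EY_k'Y_k=\Big(1+\frac1n\Big)\Pi,\qquad\mathbb EB_k'B_k=\frac{I-TT'}n.\tag{3.3}$$
Also, $Z_k$ is uncorrelated with $X_k$, and $B_k$ is uncorrelated with $X_k$ and $Y_k$.

The row $Y_k$ is a multiple of the centered rank vector, so $|Y_k|^2=(n^2-1)/n$. Since $K_{kk}=1$, it follows that
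$$\widehat K=YY'+D-\Big(\frac pn+\frac{n-1}n\Big)I,\qquad D:=(BB')^\circ=(HH')^\circ-(ZZ')^\circ.\tag{3.4}$$

### 3.2 Large deviation estimates

**Lemma 3.1.** Let $p\ge n$ and $\rho=\sqrt{p/n}$. Then
$$|Z_k|\prec1,\qquad\|Z'Z-\rho^2\Pi\|\prec\rho,\qquad\|X\|+\|Z'X\|\prec\sqrt p,$$
$$\|D\|\prec\sqrt p+p/n,\qquad\|DX\|+\|DY\|\prec p .$$

*Proof.* By [2, Proposition 3.2], which concerns a single row, $|H_kv|\prec|v|/\sqrt n$ for deterministic $v$. Hence $|H_kR|\prec\|R\|_F/\sqrt n$ for deterministic matrices $R$ of polynomial size. In particular $|Z_k|\prec1$.

We use the matrix Bernstein inequality [18, Theorem 1.6], after truncation, in the following form. Consider at most $p$ independent pairs of row vectors $(a_k,b_k)$, with polynomially bounded dimensions and entries. Suppose $|a_k|^2\prec\alpha$, $|b_k|^2\prec\beta$, $\|\mathbb Ea_k'a_k\|\le\alpha_0$ and $\|\mathbb Eb_k'b_k\|\le\beta_0$. Then
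$$\Big\|\sum_k(a_k'b_k-\mathbb Ea_k'b_k)\Big\|\prec\sqrt{p(\alpha\beta_0+\beta\alpha_0)}+\sqrt{\alpha\beta}.$$
For $Z_k$ we may take $(\alpha,\alpha_0)=(1,1/n)$. For $X_k$ and $Y_k$ we take $(n,2)$, and for $B_k$ we take $(n,1/n)$. This proves the first line of the lemma.

The same inequality gives, for any fixed set $\mathcal I$ of rows and any deterministic $R$,
$$\|B_{\mathcal I}'X_{\mathcal I}\|+\|B_{\mathcal I}'Y_{\mathcal I}\|\prec\sqrt{pn},\qquad\|B\|^2\prec n+\frac pn,\qquad\|B_{\mathcal I}R\|^2\prec\frac{p\|R\|^2+\|R\|_F^2}n.\tag{3.5}$$

We now use the standard decoupling. The matrix $D$ is four times the average, over all subsets $\mathcal I$, of the block $B_{\mathcal I}B_{\mathcal I^c}'$ padded with zeros. By Jensen's inequality for high moments, it suffices to treat one $\mathcal I$. Condition on the rows in $\mathcal I^c$ and apply the last bound in (3.5).

For $R=B_{\mathcal I^c}'$ we have $\|R\|^2\prec n+p/n$ and $\|R\|_F^2\le pn$. This gives the bound on $D$. For $R=B_{\mathcal I^c}'X_{\mathcal I^c}$ or $B_{\mathcal I^c}'Y_{\mathcal I^c}$ we have $\|R\|^2\prec pn$ and $\|R\|_F^2\le n\|R\|^2$. This gives the bounds on $DX$ and $DY$. ∎

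## 4. Local law for the linear part

Let $V$ be an $N\times M$ matrix whose entries are i.i.d., with mean zero, variance one and uniformly bounded moments of every order. Put
$$A=\frac{VV'-dI}{\sqrt{NM}},\qquad G(z)=(A-z)^{-1},\qquad m(z)=\frac1N\operatorname{Tr}G(z).$$
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A$, with unit eigenvectors $u_\alpha$. The following is [3, Theorems 2.4, 2.8, 2.10 and Remark 2.6], with the upper edge moved to $0$.

**Proposition 4.1.** With high probability $\|A\|\le C$. The following hold for $\alpha\le N/2$ and deterministic unit vectors $v\in\mathbb R^N$, $w\in\mathbb R^M$.

1. $|\lambda_\alpha-\gamma_\alpha|\prec\alpha^{-1/3}N^{-2/3}$. Here the $\gamma_\alpha$ are the Marchenko–Pastur quantiles, and $-\gamma_\alpha\asymp(\alpha/N)^{2/3}$.
2. $|u_\alpha'v|\prec N^{-1/2}$ and $|u_\alpha'Vw|\prec1$.
3. Simultaneously for $|z|\le1$ and $\operatorname{Im}z\ge N^{-2/3}$,
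$$m(z)=-\frac{\sqrt M}{\sqrt M+\sqrt N}+O(|z|^{1/2})+O_\prec\Big(\frac1{N\operatorname{Im}z}\Big).$$

The second bound in item 2 is delocalization for $V'V$. The first two terms in item 3 are the edge expansion of the Marchenko–Pastur Stieltjes transform.

Write $\partial_{a\mu}=\partial/\partial V_{a\mu}$.

**Lemma 4.2.** Let $z=s+\mathrm i\eta$ with $|s|\le N^{-1/2}$ and $N^{-1}\le\eta\le C$. Put $\Phi(z)=\operatorname{Im}m(z)+\eta$. Then $\Phi\prec1$, and $\Phi(\mathrm i\eta)\prec\sqrt\eta$ for $\eta\ge N^{-2/3}$. Moreover:

(a) If $\partial^\beta$ is a derivative of fixed order $|\beta|$ involving $c(\beta)$ distinct columns of $V$, then
$$|\partial^\beta\operatorname{Im}G_{ab}|\prec N^{-|\beta|/2}(N/M)^{c(\beta)/2}\,\Phi .$$

(b) For fixed $r\ge1$, we have $\partial_{a\mu}^r\operatorname{Tr}G=\partial_zP_r$, where
$$|\operatorname{Im}P_r|\prec(NM)^{-r/4}\Phi,\qquad|\partial_zP_r|\prec(NM)^{-r/4}\Phi/\eta .$$

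*Proof.* Rigidity gives $N^{-1}\sum_\alpha|\lambda_\alpha-z|^{-1}\prec1$, so $\Phi\prec1$. Item 3 gives the bound on $\Phi(\mathrm i\eta)$.

Let $y_\mu$ be the $\mu$-th column of $V$ divided by $\sqrt N$. Let $v,w$ range over the $y_\mu$ and the basis vectors $e_a$, and write $G_{vw}=v'Gw$. We have $|v|\prec1$, and $|u_\alpha'v|\prec N^{-1/2}$ for $\alpha\le N/2$. With high probability, the other eigenvalues stay a constant distance from $z$. The spectral decomposition therefore gives
$$|G_{vw}|\prec1,\qquad|\operatorname{Im}G_{vw}|\prec\Phi,\qquad|\partial_zG_{vw}|\prec\Phi/\eta .$$
Consequently, any fixed nonempty product of such entries has imaginary part $O_\prec(\Phi)$ and $z$-derivative $O_\prec(\Phi/\eta)$.

The differentiation rule is
$$\partial_{a\mu}G_{vw}=-M^{-1/2}\big(G_{ve_a}G_{y_\mu w}+G_{vy_\mu}G_{e_aw}\big)+N^{-1/2}\big(\mathbb 1_{v=y_\mu}G_{e_aw}+\mathbb 1_{w=y_\mu}G_{ve_a}\big).$$
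A step with factor $M^{-1/2}$ creates one $y_\mu$, and a step with factor $N^{-1/2}$ removes one. Starting from $G_{ab}$, the first derivative in each column must be of the first kind. This proves (a).

For (b), take $P_r=-2M^{-1/2}\partial_{a\mu}^{r-1}G_{e_ay_\mu}$. At least half of the $r$ scalar factors in each monomial equal $M^{-1/2}$, which gives the claim. ∎

## 5. Degenerate perturbations

In this section the entries of $V$ are uniform on $[-\sqrt3,\sqrt3]$.

**Definition 5.1.** A *diagram* consists of the following fixed data:

- a finite bipartite graph with vertex classes $\mathcal R$ and $\mathcal C$, and roots $r,r'\in\mathcal R$, which may coincide; only roots may be isolated;
- a bounded function $f$ of variables $x_e$, one for each edge, with mean zero in each variable;
- an integer $\omega\ge0$.

A component of the graph is *defective* if it is a tree and the integral of $f\prod x_e$ over its variables is not identically zero. Here the product runs over the edges of that component. Isolated vertices count as defective. We require that $\omega$ be at least the number of defective components, and that $\omega\ge1$ if the graph is disconnected.

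The matrix of the diagram is
$$\Gamma_{ab}=N^{-(|\mathcal R|+\omega)/2}M^{-|\mathcal C|/2}\sum_\pi f\big((V_{\pi(e)})_e\big).$$
The sum runs over injective labelings $\pi$ of $\mathcal R$ by rows and of $\mathcal C$ by columns, with $\pi(r)=a$ and $\pi(r')=b$. A matrix is *admissible* if it is a linear combination of finitely many fixed diagrams with bounded, possibly random, coefficients.

**Lemma 5.2.** Let $\Gamma$ be the matrix of a diagram, and put $F_\eta=\operatorname{Im}G(\mathrm i\eta)$. For $N^{-2/3}\le\eta,\tilde\eta\le C$,
$$\operatorname{Tr}(\Gamma'F_\eta\Gamma F_{\tilde\eta})\prec\sqrt{\eta\tilde\eta},\qquad\|\Gamma\|\prec N^{-1/6}.$$

*Proof.* The trace is nonnegative. Expand its $q$-th moment as a sum over labelings of $2q$ copies of the diagram. Each summand is the expectation of $2q$ factors $f$ times a product $\varphi$ of $q$ entries of $F_\eta$ and $q$ entries of $F_{\tilde\eta}$.

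Fix the pattern of coincidences among the labels. Call a vertex of a copy *single* if its label occurs in no other copy. Suppose there are $s_1$ single row vertices and $s_2$ single column vertices. The number of labelings with this pattern, multiplied by the normalization, is at most
$$N^{s_1/2}M^{s_2/2}N^{-q\omega}.\tag{5.1}$$

The variable on an edge that meets a single vertex occurs in exactly one factor $f$. If a bounded function $f$ has mean zero in a uniform variable $x$, then
$$\mathbb E[f\varphi]=-\mathbb E[(I_xf)\,\partial_x\varphi],\qquad I_xf:=\int_{-\sqrt3}^xf ,$$
because the boundary terms vanish. Apply this once for each such edge. These operations involve distinct variables and commute.

Consider a component of one copy with $u$ single vertices. If it has a non-single vertex, root a spanning tree there; each single vertex then has its own parent edge. If it has a cycle, it has at least as many edges as vertices. In both cases we have gained at least $u$ derivatives.

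The remaining case is a tree whose vertices are all single, where we have gained $u-1$ derivatives. Suppose this tree is not defective. Since $\int I_xf\,dx=-\int xf\,dx$, the integrated function has mean zero jointly in the variables of the tree. By telescoping conditional expectations, it is a finite sum of bounded functions, each with mean zero in one of those variables. We can therefore integrate by parts once more. This does not affect the corresponding property of any other component.

Each summand is thus a sum of $O(1)$ terms $\mathbb E[\tilde f\,\partial^\beta\varphi]$ with $\tilde f$ bounded and
$$|\beta|\ge s_1+s_2-2q\omega,\qquad c(\beta)\ge s_2 .$$
The second inequality holds because column vertices are not isolated. By Lemma 4.2(a) and the Leibniz rule, each term is
$$O_\prec\big(N^{-s_1/2}M^{-s_2/2}N^{q\omega}(\eta\tilde\eta)^{q/2}\big).$$
Multiplying by (5.1) and applying Markov's inequality proves the first claim.

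For the norm, first let $\omega\ge1$. In $\mathbb E(\operatorname{Tr}\Gamma'\Gamma)^q$ no root is single, and any other single vertex makes the expectation vanish. By (5.1) this moment is $O(N^{-q})$, so $\|\Gamma\|\prec N^{-1/2}$.

Now let $\omega=0$, so that the graph is connected and has an edge. Expand $\mathbb E\operatorname{Tr}(\Gamma'\Gamma)^q$ for $q\ge2$. In a nonzero term, every edge variable occurs in at least two copies.

We claim that each copy has a label occurring in at least three copies. Otherwise, each vertex of some copy has exactly one partner copy. The two ends of an edge must have the same partner, so by connectedness all vertices do. This is impossible, because the roots share labels with two different neighbors in the trace.

A label occurring in $j$ copies contributes $N^{1/j}$ or $M^{1/j}$ per occurrence to the number of labelings. Each copy therefore gains a factor $N^{-1/6}$, and the moment is $O(N^{-q/3})$. The second claim follows. ∎

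**Proposition 5.3.** Let $\mathcal E$ be symmetric and admissible, and fix $i$. The $i$-th eigenvalue of each of
$$A+\mathcal E,\qquad A+\mathcal E-\frac{V\iota_M\iota_M'V'}{\sqrt{NM}},\qquad\text{the compression of }A+\mathcal E\text{ to }\iota_N^\perp$$
equals $\lambda_i+O_\prec(N^{-1})$. This holds simultaneously for all bounded coefficients in $\mathcal E$.

*Proof.* Fix a small $\varepsilon>0$ and put $\eta_j=2^jN^{-2/3+\varepsilon}$. Let $P_0$ be the spectral projection of $A$ on $[-\eta_0,\infty)$. For $j\ge1$, let $P_j$ be the projection on $[-\eta_j,-\eta_{j-1})$.

With high probability, $\lambda_1\le\eta_0$, $\lambda_i\ge-\eta_0/2$, and only $O(\log N)$ of the projections are nonzero. Since $F_{\eta_j}\ge P_j/(2\eta_j)$, Lemma 5.2 gives, with high probability,
$$\|P_j\mathcal EP_l\|\le N^\varepsilon\min\{(\eta_j\eta_l)^{3/4},N^{-1/6}\}\le N^{\varepsilon-1/18}(\eta_j\eta_l)^{1/2}.$$
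For a vector $v$, write $v_j=|P_jv|$, and put $\delta=N^{-1+4\varepsilon}$. Then
$$\begin{aligned}|v'\mathcal Ev|&\le N^\varepsilon\eta_0^{3/2}v_0^2+2N^\varepsilon\eta_0^{3/4}v_0\sum_{j\ge1}\eta_j^{3/4}v_j+N^{\varepsilon-1/18}\Big(\sum_{j\ge1}\eta_j^{1/2}v_j\Big)^2\\&\le\delta v_0^2+\frac14\sum_{j\ge1}\eta_jv_j^2 .\end{aligned}$$
Here we used Young's inequality, Cauchy–Schwarz, and $\sum_j\eta_j^{1/2}\le C$.

On the range of $P_j$ with $j\ge1$ we have $A\le-\eta_j/2$. Hence
$$A+\mathcal E\le P_0(A+\delta)P_0-\tfrac12\eta_0(I-P_0),$$
and so $\lambda_i(A+\mathcal E)\le\lambda_i+\delta$. The same upper bound holds for the other two matrices, by monotonicity and interlacing.

For the lower bounds, let $v$ be a unit vector in the span of $u_1,\dots,u_i$. Then $|v'\mathcal Ev|\le\delta$ and
$$|\mathcal Ev|\le\sum_j\|P_j\mathcal EP_0\|\le N^{-1/2+2\varepsilon}.$$
Proposition 4.1 gives $|\iota_N'v|+|\iota_N'Av|\prec N^{-1/2}$ and $|v'V\iota_M|\prec1$. Test the first two matrices on $v$, and the third on $v-(\iota_N'v)\iota_N$. Each Rayleigh quotient is at least $\lambda_i-N^{-1+C\varepsilon}$. The min–max principle completes the proof. ∎

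## 6. First-order approximation

*Proof of Theorem 1.3.* Since $\sigma\asymp\sqrt{NM}N^{-2/3}$, we must show that
$$|\lambda_i(\widehat K)-\lambda_i(XX')|\prec\sqrt{NM}/N.\tag{6.1}$$

**Case $p\le n$.** Take $V=X$. By (3.2) and $\widehat K_{kk}=n-1-p/n$,
$$\widehat K=XX'-X\iota_n\iota_n'X'+(XZ'+ZX'+HH')^\circ-\operatorname{diag}\Big(\sum_j(x_{kj}^2-1)\Big)_k+O_\prec(1).$$
After division by $\sqrt{np}$, the third and fourth terms are admissible, with $\omega=0$:

- The term $(XZ')^\circ$ is a sum of $x_{ki}h(x_{li},x_{lj})$ over $i\ne j$. Its graph is a path, which is not defective by (3.1). Its prefactor is $O(n^{-3/2}p^{-1/2})=O(N^{-1}M^{-1})$. The same applies to its transpose.
- The term $(HH')^\circ$ has a four-cycle as its graph, and a prefactor of the same order.
- The diagonal term has a single edge and $f=x^2-1$. It is not defective, since $\mathbb E[x(x^2-1)]=0$.

Now (6.1) follows from Proposition 5.3.

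**Case $p>n$.** Take $V=X'$ and $\rho=\sqrt{p/n}$. With high probability, $\|D\|\le p/4$ by Lemma 3.1. For $\lambda\ge p/2$, set
$$R(\lambda)=Y'(I-D/\lambda)^{-1}Y .$$
Conjugating by $(\lambda-D)^{-1/2}$ shows that $YY'+D$ and $R(\lambda)$ have the same number of eigenvalues above $\lambda$.

By Lemma 3.1, uniformly in $\lambda\ge p/2$,
$$\begin{aligned}R(\lambda)&=Y'Y+Y'DY/\lambda+O(\|DY\|^2/p^2),\\ Y'Y&=\Pi(X'X+X'Z+Z'X+\rho^2I)\Pi+O_\prec(\rho),\\ Y'DY&=\Pi X'DX\Pi+Z'DY+\Pi X'DZ=\Pi X'DX\Pi+O_\prec(\rho p).\end{aligned}$$
Also,
$$\|X'(ZZ')^\circ X\|\le\|Z'X\|^2+\|X\|^2\max_k|Z_k|^2\prec p .$$
Therefore
$$R(\lambda)=\Pi\big(X'X+\rho^2I+\sqrt{np}\,\mathcal E_\lambda\big)\Pi+O_\prec(\rho),\qquad\mathcal E_\lambda=\frac{X'Z+Z'X+X'(HH')^\circ X/\lambda}{\sqrt{np}}.\tag{6.2}$$

We check that $\mathcal E_\lambda$ is admissible. First,
$$\frac{(X'Z)_{ab}}{\sqrt{np}}=\sqrt3\,N^{-3/2}M^{-1/2}\sum_k\sum_{j\ne b}x_{ka}h(x_{kb},x_{kj}).$$
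If $a,b,j$ are distinct, the graph is a star that is not defective, and we take $\omega=0$.

If $a=j$ or $a=b$, there are two row vertices, so the prefactor allows $\omega=1$. Split the summand by (3.1). The $f_0$ term has a connected graph. The $g$ term has one isolated root and one edge, and that edge is not defective. In both cases there is at most one defective component.

Second, the $(a,b)$ entry of the remaining part of $\mathcal E_\lambda$ is a bounded multiple of
$$(NM)^{-3/2}\sum_{k\ne l}\sum_{i\ne j}x_{ka}h(x_{ki},x_{kj})\,x_{lb}h(x_{li},x_{lj}).$$
Split the sum according to the coincidences among $a,b,i,j$, and apply (3.1) whenever $a$ or $b$ lies in $\{i,j\}$. Since $(NM)^{-3/2}\le N^{-2}M^{-1}$, the prefactor allows $\omega=4-|\mathcal R|$. There are three possibilities:

- If $|\mathcal R|=4$, the graph is connected and contains a cycle.
- If $|\mathcal R|=3$, one of $k,l$ is joined to all three row vertices and the other to at least one. The graph is connected.
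- If $|\mathcal R|=2$, each of $k,l$ is joined to a row vertex, so there are at most two components. Only a root can be isolated.

Hence $\mathcal E_\lambda$ is admissible. Proposition 5.3 and (6.2) now give
$$\lambda_i(R(\lambda))=\lambda_i(X'X)+\rho^2+O_\prec(\rho),$$
simultaneously for all $\lambda\ge p/2$. Apply the counting identity at $\lambda=\lambda_i(X'X)+\rho^2\pm N^\varepsilon\rho$. It shows that $\lambda_i(YY'+D)$ satisfies the same estimate. By (3.4), this is (6.1). ∎

## 7. Edge universality for $K$

### 7.1 Anti-concentration for the Wishart matrix

Fix a small $\varepsilon>0$ and put $J=\lceil N^\varepsilon\rceil$.

**Lemma 7.1.** Let $V$ be Gaussian. There is an event $\Omega$ of high probability such that, for every $j\le J$ and every interval $\mathcal I$,
$$\mathbb P(\lambda_j\in\mathcal I,\ \Omega)\le eN^{2/3+2\varepsilon}|\mathcal I| .$$

*Proof.* The ordered eigenvalues have density proportional to $\prod_{\alpha<\beta}(\lambda_\alpha-\lambda_\beta)\prod_\alpha e^{U(\lambda_\alpha)}$, where
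$$U(\lambda)=\tfrac{M-N-1}2\log\ell-\tfrac\ell2,\qquad\ell=d+\sqrt{NM}\,\lambda .$$
For small $|\lambda|$,
$$U'(\lambda)=-\frac{N\sqrt M}{\sqrt M+\sqrt N}+O(1+N|\lambda|).$$

Put $w=(J/N)^{2/3}$. Let $\Omega$ be the event that $|\lambda_i|\le Cw$ for all $i\le J$, and that item 3 of Proposition 4.1 holds with an extra factor $N^{\varepsilon/3}$ in its last term.

Starting from a configuration in $\Omega$, move $\lambda_1,\dots,\lambda_j$ upward by $t\le t_0:=N^{-2/3-2\varepsilon}$. The $t$-derivative of the log density is
$$\sum_{i\le j}\Big(U'(\lambda_i+t)+\sum_{\alpha>j}\frac1{\lambda_i+t-\lambda_\alpha}\Big).$$
The inner sum is at least $-N\operatorname{Re}m(\lambda_i+t+\mathrm iw)-J/w$. Its leading term cancels that of $U'$. Since $N\sqrt w=J/w=N^{2/3}J^{1/3}$, the derivative is at least $-CN^{2/3}J^{4/3}\ge-1/t_0$.

Thus $\mathbb P(\lambda_j\in\mathcal I,\Omega)\le e\,\mathbb P(\lambda_j\in\mathcal I+t)$. Averaging over $t\in[0,t_0]$ proves the lemma. ∎

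In particular, for fixed $i$ and any interval $\mathcal I$,
$$\mathbb P(\xi_i(Q)\in\mathcal I)\prec|\mathcal I|+N^{-1}.\tag{7.1}$$

### 7.2 Green function comparison

**Proposition 7.2.** For fixed $k$, the joint distribution functions of $(\xi_i(XX'))_{i\le k}$ and $(\xi_i(Q))_{i\le k}$ differ by $O_\prec(N^{-1/3})$, uniformly on $\mathbb R^k$.

*Proof.* Let $V(t)=\sqrt t\,V+\sqrt{1-t}\,V^g$, where $V$ has uniform entries and $V^g$ is an independent Gaussian matrix. Section 4 applies to $V(t)$, uniformly in $t$.

For a uniform variable $x$, integration by parts gives
$$\mathbb E[x\psi]=\tfrac12\mathbb E[(3-x^2)\psi'],\qquad\mathbb E[(1-x^2)\psi]=-\tfrac1{12}\mathbb E[(3-x^2)^2\psi''].$$
Together with Gaussian integration by parts, this yields the exact identity
$$\frac{\mathrm d}{\mathrm dt}\mathbb E\varphi(V(t))=-\frac t{48}\sum_{a,\mu}\mathbb E\big[(3-V_{a\mu}^2)^2\,(\partial_{a\mu}^4\varphi)(V(t))\big].\tag{7.2}$$

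Put $w_0=N^{-2/3+\varepsilon/2}$ and $\eta=N^{-1+\varepsilon}$, and let $|s|\le2w_0$. With high probability, $\lambda_1<w_0$ and $s-\lambda_\alpha\ge c(\alpha/N)^{2/3}$ for all $\alpha>J$. At $t=0$, Lemma 7.1 therefore gives
$$\mathbb E\Phi(s+\mathrm i\eta)\le CJN^{-1/3+2\varepsilon}+C\eta N^{1/3}\le CN^{-1/3+3\varepsilon}.\tag{7.3}$$
By (7.2) and Lemma 4.2(b),
$$\Big|\frac{\mathrm d}{\mathrm dt}\mathbb E\Phi\Big|\prec\frac{\mathbb E\Phi}{N\eta}=N^{-\varepsilon}\,\mathbb E\Phi .$$
By Gronwall's inequality, the final bound in (7.3) holds for all $t\in[0,1]$.

Choose a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Define
$$\mathcal N(s)=\frac1\pi\int_s^{2w_0}\operatorname{Im}\operatorname{Tr}G(x+\mathrm i\eta)\,\mathrm dx,\qquad\varphi_{\mathbf s}=\prod_{i\le k}\chi\big(\mathcal N(s_i)-i+1\big).$$
By Lemma 4.2(b),
$$\partial_{a\mu}^r\mathcal N(s)=\frac1\pi\operatorname{Im}\big(P_r(2w_0+\mathrm i\eta)-P_r(s+\mathrm i\eta)\big).$$
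Since $\Phi\prec1$, the chain rule gives
$$|\partial_{a\mu}^4\varphi_{\mathbf s}|\prec\frac1{NM}\Big(\Phi(2w_0+\mathrm i\eta)+\sum_{i\le k}\Phi(s_i+\mathrm i\eta)\Big).$$
By (7.2) and (7.3), it follows that
$$|\mathbb E\varphi_{\mathbf s}(V)-\mathbb E\varphi_{\mathbf s}(V^g)|\le N^{-1/3+4\varepsilon}.\tag{7.4}$$

Put $\delta=N^{-1+3\varepsilon}$. For $|s|\le\frac32w_0$, with high probability,
$$\mathcal N(s+\delta)-\tfrac13\le\#\{\alpha:\lambda_\alpha>s\}\le\mathcal N(s-\delta)+\tfrac13 .$$
Indeed, the first $J$ eigenvalues cause a smoothing error $O(J\eta/\delta)=o(1)$. The others contribute $O\big(\eta w_0\sum_\alpha(N/\alpha)^{4/3}\big)=o(1)$. Hence, with high probability,
$$\varphi_{\mathbf s-\delta}\le\mathbb 1(\lambda_i\le s_i,\ i\le k)\le\varphi_{\mathbf s+\delta}.$$

By rigidity we may restrict to $|s_i|\le w_0$. Apply these inequalities to both ensembles and use (7.4). Lemma 7.1 removes the resulting shift $2\delta$ at a cost $O(N^{-1/3+5\varepsilon})$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

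### 7.3 Proof of the upper bound in Theorem 1.1

We may assume that $N$ is large. For $M\le M_0:=N^{30}$, the bound follows from Theorem 1.3, Proposition 7.2 and (7.1).

Let $M\ge M_0$. We claim that, outside an event of probability $O(N^{-2})$, the $i$-th eigenvalue of $\widehat K$ or $Q$ has the form
$$M+\sqrt M\,\lambda_i(S_M)+O(N^4),\qquad S_M=M^{-1/2}\sum_{\mu=1}^M\zeta_\mu,\tag{7.5}$$
for $i\le k$. Here the $\zeta_\mu$ are i.i.d. centered symmetric matrices of size at most $N$, with $\mathbb E\|\zeta_\mu\|_F^3\le CN^3$. Their law depends on $N$ and on which of the following three cases holds, but not on $M$.

- *The matrix $Q$.* Take $S_M=M^{-1/2}(V^g(V^g)'-MI)$.
- *The matrix $\widehat K$ with $p\le n$.* Take $S_M=M^{-1/2}(XX')^\circ$. By (3.2) and (3.3), the entries of $\widehat K-nI-(XX')^\circ$ have bounded second moments. Chebyshev's inequality gives (7.5).
- *The matrix $\widehat K$ with $p>n$.* Take the restriction of $p^{-1/2}(Y'Y-(1+1/n)pI)$ to $\iota_n^\perp$.

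In the third case, the rows of $[Y,B]$ have squared norm $O(n)$. So, outside an event of probability $O(n^{-2})$, the Gram matrix $[Y,B]'[Y,B]$ is within $n^2\sqrt p$ of its mean. By (3.3), that mean is block diagonal. On this event $\lambda_k(Y'Y)-\|B'B\|\ge p/2$ and $\|Y'B\|\le n^2\sqrt p$. A Schur complement gives
$$0\le\lambda_i(YY'+BB')-\lambda_i(Y'Y)\le2n^4,$$
and (7.5) follows from (3.2).

We have $\sigma=\sqrt MN^{-1/6}(1+\sqrt{N/M})^{4/3}$. Also, $\|S_M\|_F\le N^2$ with probability $1-O(N^{-2})$. Hence (7.5) gives
$$\xi_i=N^{1/6}\big(\lambda_i(S_M)-2\sqrt N\big)+O(N^{-1}).\tag{7.6}$$

Let $\psi$ be $1$-Lipschitz for the Frobenius norm. Convolve it with a Gaussian of covariance $N^{-8}I$. This changes $\psi$ by at most $N^{-3}$ and bounds its third directional derivatives by $CN^8$. Lindeberg replacement then shows that $\mathbb E\psi(S_M)$ differs from its Gaussian limit by
$$O(N^{-3}+N^{11}M^{-1/2})=O(N^{-3}).$$
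The limit is the same for $M$ and $M_0$. By Kantorovich duality, there is a coupling with $\mathbb E\|S_M-S_{M_0}\|_F=O(N^{-3})$.

By (7.6) and Markov's inequality, the variables $\xi_i$ at $M$ and at $M_0$ can be coupled to differ by $O(N^{-1})$, outside an event of probability $O(N^{-1})$. This holds for both $\widehat K$ and $Q$. The bound at $M_0$, together with (7.1) at $M_0$, now gives the bound at $M$. ∎

### 7.4 Proof of sharpness in Theorem 1.1

Fix $p$ and let $n\to\infty$. The matrices $S_M$ above converge in law to $W_0$ for $\widehat K$, and to $W=W_0+\Lambda$ for $Q$. Here $W_0$ is symmetric, with zero diagonal and independent standard normal entries above it. The matrix $\Lambda$ is independent and diagonal, with i.i.d. $N(0,2)$ entries. Thus $W$ is a GOE matrix.

Put $\theta_0=p^{1/6}(\lambda_1(W_0)-2\sqrt p)$, and define $\theta$ in the same way from $W$. These are the limits in law of $\xi_1(\widehat K)$ and $\xi_1(Q)$. If $\kappa$ denotes their Kolmogorov distance, then $\liminf_n\Delta_1(n,p)\ge\kappa$.

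Let $\mathcal A$ be the event that $1.9\sqrt p\le\lambda_1(W_0)\le\|W_0\|\le3\sqrt p$ and that every row of $W_0$ has norm at most $1.1\sqrt p$. Then $\mathbb P(\mathcal A)\to1$ as $p\to\infty$. On $\mathcal A$, the eigenvalue equation shows that the top unit eigenvector $u$ of $W_0$ satisfies $\max_au_a^2\le1/2$.

The vector $v=\Lambda u-(u'\Lambda u)u$ is orthogonal to $u$. On $\mathcal A$,
$$\mathbb E(|v|^2\mid W_0)=2-2\sum_au_a^4\ge1 .$$
Compressing $W$ to the span of $u$ and $v$ gives
$$\lambda_1(W)\ge\lambda_1(W_0)+u'\Lambda u+\frac{|v|^2}{2\|W\|}.$$
Since $|v|\le\|\Lambda\|$ and $\|\Lambda\|$ has Gaussian tails, it follows that
$$\mathbb E(\theta\mid W_0)\ge\theta_0+cp^{-1/3}\mathbb 1_{\mathcal A}.$$

Put $L=p^{\varepsilon/2}$. The GOE tail bounds [12] give $\mathbb P(\theta<-L)=o(1)$ and $\mathbb E(\theta-L)_+=O(p^{-1})$. Apply Jensen's inequality to the convex increasing function $x\mapsto x\vee(-L)$. This yields
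$$cp^{-1/3}(1-\kappa-o(1))\le\mathbb E[\theta\vee(-L)]-\mathbb E[\theta_0\vee(-L)]\le2L\kappa+O(p^{-1}).$$
Hence $\kappa\ge p^{-1/3-\varepsilon}$ for large $p$. ∎

*Proof of Corollary 1.2.* By [15, Theorem 1.4], $(\xi_i(Q))_{i\le k}$ converges to the stated limit as $N\to\infty$, for arbitrary $M\ge N$. When $p/n\to c\in(0,\infty)$, the distribution function of $\xi_1(Q)$ converges at rate $O(n^{-1/3+\varepsilon})$ on $[s_0,\infty)$ by [16]. Theorem 1.1 transfers both statements to $\widehat K$. ∎
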